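\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{CI-groups for Cayley maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
A finite group $H$ is a CIM-group if any two isomorphic Cayley maps over $H$ are related by an automorphism of $H$. Muzychuk and Somlai gave a list of candidates for these groups, in which several infinite families remained undecided. We complete the classification. We also solve the isomorphism problem for Cayley maps over all finite cyclic groups, by means of explicit permutations built from geometric sums.
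\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a finite group, let $S=S^{-1}\subseteq H\setminus\{1\}$, and let $\rho$ be a cyclic permutation of $S$. As in Muzychuk and Somlai \cite{MS}, the \emph{Cayley map} $\CM(H,S,\rho)$ is the set $H$ with the ternary relation
$$
\{(g,gs,g\rho(s)) : g\in H,\ s\in S\},
$$
and an \emph{isomorphism} of Cayley maps is a bijection carrying one relation onto the other. The map is \emph{connected} if $S$ generates $H$. It then describes an embedding of a Cayley graph in an oriented surface with the same rotation at every vertex, see \cite{RSJTW}. Two Cayley maps over $H$ are \emph{Cayley isomorphic} if some automorphism of $H$ is an isomorphism between them. The group $H$ is a \emph{CIM-group} if any two isomorphic Cayley maps over $H$ are Cayley isomorphic, and a \emph{connected CIM-group} if this holds for connected maps.

This is the version for maps of the Cayley isomorphism (CI) property of Babai \cite{Ba}. The CI-groups for arbitrary relational structures were found by P\'alfy \cite{P87}, while for digraphs their classification is unfinished, see \cite{P26}. The study of the following problem was begun in \cite{MS}.

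\begin{prob}
Classify the finite CIM-groups.
\end{prob}

The two main results of \cite{MS} can be stated together. Here $\Z_n$ is the cyclic group of order $n$ and $Q_8$ is the quaternion group.

\begin{thm}\label{T-MS}{\rm \cite{MS}}
Every CIM-group is isomorphic to one of
$$
\Z_n\times\Z_2^j,\quad \Z_n\times Q_8,\quad \Z_n\times\Z_4,\quad \Z_n\times\Z_8,\quad \Z_n\rtimes\Z_{2^e}\ (e=1,2,3),
$$
where $n$ is odd and square-free and $j\ge0$. The groups in the first three families are CIM-groups.
\end{thm}

The last two families were not decided there, so that even the cyclic CIM-groups were not determined. Recently Dobson, Morris, Muzychuk and Spiga \cite{DMMS} found which direct products of a cyclic group with a dihedral group, or with a dicyclic group of order prime to $3$, have the CI-property for all ternary structures. Those that do are CIM-groups, but failure for ternary structures does not decide the question for maps.

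We solve the problem completely. For coprime positive integers $m$ and $n$, where $m=1$ or $n$ is even, put
$$
E(m,n)=\langle h,t \mid h^m=t^n=1,\ tht^{-1}=h^{-1}\rangle .
$$
Thus $E(1,n)$ is cyclic, $E(m,2)$ is dihedral and $E(m,4)$ is dicyclic.

\begin{thm}\label{T-main}
A finite group is a CIM-group if and only if it is isomorphic to one of
$$
\Z_8,\quad \Z_n\times\Z_2^j,\quad \Z_n\times Q_8,\quad \Z_n\times E(m,2),\quad \Z_n\times E(m,4),
$$
where $mn$ is odd and square-free and $j\ge 0$.
\end{thm}

In particular, $\Z_n\times\Z_8$ is a CIM-group only for $n=1$. All the undecided groups in Theorem~\ref{T-MS} have cyclic Sylow subgroups, and in that class we settle the connected problem as well.

\begin{thm}\label{T-conn}
A finite group whose Sylow subgroups are cyclic is a connected CIM-group if and only if it is isomorphic to $\Z_8$, or to $E(m,n)$ with $n$ divisible neither by $8$ nor by the square of an odd prime.
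\end{thm}

Here $m$ need not be square-free. Both theorems rest on a description of the isomorphisms that are needed when automorphisms do not suffice. In Section~3 we define the \emph{skew multipliers} of $\Z_n$. They are permutations $f$ given by congruences of the form
$$
1+r+\cdots+r^{f(x)-1}\equiv u\,(1+q+\cdots+q^{x-1}) \pmod{dn}.
$$

\begin{thm}\label{T-iso}
Two connected Cayley maps over $H=E(m,n)$ are isomorphic if and only if the first is carried onto the second by a permutation
$$
h^vt^x\mapsto \alpha(h^vt^{f(x)}),
$$
where $\alpha\in\Aut(H)$ and $f$ is a skew multiplier of $\Z_n$.
\end{thm}

Disconnected maps are compared through their components, so the case $m=1$ solves the isomorphism problem for Cayley maps over all cyclic groups. Skew multipliers play the part taken by generalised multipliers in Muzychuk's solution for circulant graphs \cite{M04}. The \emph{regular} Cayley maps over cyclic groups were classified by Conder and Tucker \cite{CT}.

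The method comes from the work of Kov\'acs and Nedela \cite{KN} on skew-morphisms of $\Z_{p^e}$, $p$ odd. They observed that a geometric sum conjugates the translation $t$ to another full cycle $ta$, where $a$ is an automorphism. They then used the structure and the automorphisms of metacyclic $p$-groups to show that this change of coordinates accounts for all skew-morphisms. We use the same change of coordinates as an isomorphism between two Cayley maps, and metacyclic groups again show that no others are needed. For this we have to separate the primes, and to extend the construction to $p=2$, where the extra parameter $d$ appears. The passage from isomorphisms to regular subgroups is Babai's \cite{Ba}, and it is also the starting point of \cite{MS}. Quadratic permutations like those in Proposition~\ref{P-square} were used for cyclic designs by Brand \cite{Br}.

Section~2 collects what we need about factorised groups. In Section~3 we introduce skew multipliers and construct isomorphic maps that are not Cayley isomorphic. Section~4 deals with pairs of regular subgroups in a group with cyclic point stabilisers. Theorems~\ref{T-main}--\ref{T-iso} are proved in Section~5. Of these, only Theorem~\ref{T-main} depends on Theorem~\ref{T-MS}.

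\section{Preliminary results}
Permutations act on the left, and $g\in H$ is identified with the translation $x\mapsto gx$. So $H$ is a regular subgroup of $\Aut(M)$ for every $M=\CM(H,S,\rho)$. An automorphism of $M$ fixing $1$ commutes with $\rho$ on $S$, and hence acts there as a power of $\rho$. If $M$ is connected, only the identity fixes two adjacent vertices. In that case \emph{the stabiliser of $1$ in $\Aut(M)$ is cyclic and semiregular on $S$}; in the language of \cite{KN}, $\Aut(M)$ is a skew product group of $H$.

The group $E(m,n)$ has cyclic Sylow subgroups and a cyclic subgroup of index at most $2$. If $n$ is even, it has a unique homomorphism onto $\{\pm1\}$, which we call the \emph{sign}; it describes the action on $\langle h\rangle$. For an odd prime $p$, its Hall $p'$-subgroups are isomorphic to $E(m_{p'},n_{p'})$, where the subscript denotes the $p'$-part.

The first lemma lists the published results we use. Part (i) is due to Monakhov \cite{Mo}. Parts (ii), (iii) and (iv) are VI.4.6, III.11.5 and III.11.3 in \cite{H67}, the last two being theorems of Huppert and of Blackburn. Part (v) is in \cite[Theorem~4.12]{BG}, and (vi) is in \cite[Proposition~3.7]{DDMS}. A pro-$p$ group is \emph{powerful} if its commutators lie in the closed subgroup generated by the $p$th powers, or by the fourth powers when $p=2$.

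\begin{lem}\label{known}
The groups in {\rm(i)--(v)} are finite.
\begin{enumerate}[(i)]
\item If $G=AB$, and $A$ and $B$ have cyclic subgroups of index at most $2$, then $G$ is soluble.
\item If $G=AB$ is soluble and $\pi$ is a set of primes, then there are Hall $\pi$-subgroups of $A$ and $B$ whose product is a Hall $\pi$-subgroup of $G$.
\item For odd $p$, a $p$-group which is a product of two cyclic subgroups is metacyclic.
\item A $p$-group $P$ is metacyclic if $P/\Phi(P')[P',P]$ is metacyclic.
\item If $p$ is odd and a $p'$-group $X$ acts on a non-abelian metacyclic $p$-group $P$, then $[P,X]$ is cyclic.
\item A powerful pro-$p$ group generated topologically by two elements is the product of the two procyclic subgroups they generate.
\end{enumerate}
\end{lem}

The next lemma will let us treat one prime at a time.

\begin{lem}\label{tower}
Let $G=HC$ be a finite group, where $C$ is cyclic, and $H$ has cyclic Sylow subgroups and a cyclic subgroup of index at most $2$. Let $p$ be a prime such that no larger prime divides $|G|$. Then $G$ has a normal Sylow $p$-subgroup, or $G$ maps onto $\Sym(4)$.
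\end{lem}

\begin{proof}
The hypotheses pass to quotients, and $G$ is soluble by Lemma~\ref{known}(i). Let $G$ be a minimal counterexample, $P$ a Sylow $p$-subgroup, and $V$ a minimal normal subgroup. Then $V$ is an elementary abelian $\ell$-group for some prime $\ell$, and $VP$ is normal in $G$ by minimality. Since $P$ is not normal, $\ell<p$ and $P$ does not centralise $V$. So the normal subgroup $C_V(P)=V\cap Z(VP)$ is trivial, and $p$ divides $|V|-1$.

The group $HV$ acts on the cosets of $H$ by affine maps of the vector space $V/(H\cap V)$, whose dimension we call $\delta$. As $HV=(C\cap HV)H$, one of these maps is a full cycle. This gives a unipotent matrix $g\in\GL_{\delta+1}(\ell)$ of order $\ell^\delta$. If $\delta\ge1$, then $(g-1)^{\ell^{\delta-1}}\ne0$, so $\ell^{\delta-1}\le\delta$. Hence $\delta\le1$ or $\ell=\delta=2$. Since $|H\cap V|\le\ell$, we get $|V|\le\ell^2$ or $|V|=8$. For odd $\ell$ no prime greater than $\ell$ divides $\ell^2-1$. Therefore $(|V|,p)$ is $(4,3)$ or $(8,7)$.

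By the Frattini argument, $G=V\rtimes L$ with $L=N_G(P)$. So $G/C_L(V)\cong V\rtimes\bar L$, where $\bar L\le\GL(V)$ has a normal subgroup of order $p$. This quotient is a product of two subgroups with cyclic Sylow $2$-subgroups. If $|V|=8$, then $|\bar L|$ divides $21$; neither factor has order divisible by $4$, which is impossible. If $|V|=4$ and $|\bar L|=3$, then both factors have order at most $3$, which is also impossible. Thus the quotient is $\Sym(4)$, a contradiction.
\end{proof}

\section{The skew multipliers $f_{d,q,r,u}$}
Fix a positive integer $n$. For integers $q\ge1$ and $x\ge0$ put
$$
b_q(x)=1+q+\cdots+q^{x-1},\qquad b_q(0)=0.
$$
This is the image of $0$ under the $x$th power of $\zeta\mapsto q\zeta+1$. For $q=(p+1)^j$ it gives the permutation of $\Z_{p^e}$ called $b_j$ in \cite{KN}. We say that positive integers $d,q,r,u$ form an \emph{admissible} tuple for $n$ if
\begin{enumerate}
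\item[(A0)] either $d=1$, or $8\mid n$ and $d$ is a power of $2$ with $2d\mid n$;
\item[(A1)] $\gcd(u,n)=1$, and $q\equiv r\equiv1\pmod p$ for every prime $p\mid n$;
\item[(A2)] if $4\mid n$, then $q\equiv r\equiv 2d-1\pmod{4d}$ and $u\equiv1\pmod{2d}$.
\end{enumerate}

\begin{lem}\label{defined}
For every admissible tuple there is a unique permutation $f=f_{d,q,r,u}$ of $\Z_n$ such that, for all $x$,
\begin{equation}\label{skewmult}
b_r(f(x))\equiv u\,b_q(x)\pmod{dn}.
\end{equation}
\end{lem}

\begin{proof}
We have $b_q(x+y)-b_q(x)=q^xb_q(y)$. Let $v_p$ be the $p$-adic valuation. The usual formulas for $v_p(q^y-1)$ give $v_p(b_q(y))=v_p(y)$ for odd $p\mid n$. If $n$ is even, then $b_q(y)\equiv y\pmod 2$. If $4\mid n$ and $y$ is even, then
$$
v_2(b_q(y))=v_2(y)+v_2(q+1)-1=v_2(dy).
$$
Hence $dn\mid b_q(y)$ if and only if $n\mid y$, and $b_q$ induces an injection $\Z_n\to\Z_{dn}$. If $d=1$ it is onto. If $d>1$, then $q\equiv-1\pmod{2d}$, so its image consists of the $n$ residues congruent to $0$ or $1$ modulo $2d$. In both cases $b_r$ is an injection with the same image, and multiplication by $u$ permutes this image.
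\end{proof}

The permutations $f_{d,q,r,u}$ are the \emph{skew multipliers} of $\Z_n$. There are at most $n^3$ of them for each $d$. If $n$ is divisible neither by $8$ nor by the square of an odd prime, then $d=1$ and $q\equiv r\equiv1\pmod n$, so they are just the multipliers $x\mapsto ux$.

In the rest of this section $H$ is any group with cyclic Sylow subgroups. By \cite[IV.2.11]{H67},
\begin{equation}\label{Zgroup}
H=\langle h,t\mid h^m=t^n=1,\ tht^{-1}=h^w\rangle,
\end{equation}
where $w^n\equiv 1\pmod m$ and $\gcd(m,n(w-1))=1$. Let $\lambda:H\to\Z_n$ be the homomorphism $h^vt^x\mapsto x$. For a permutation $f$ of $\Z_n$ fixing $0$, put $\hat f(h^vt^x)=h^vt^{f(x)}$. We shall tell maps apart by the number
$$
\nu(\rho)=|\{s\in S: s\rho(s)=1\}|,
$$
which is the same for Cayley isomorphic maps.

\begin{lem}\label{twist}
Suppose that $a\in\Aut(H)$ satisfies $a^n=1$ and
\begin{equation}\label{cocycle}
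\hat f(gs)=\hat f(g)\,\hat f\big(a^{\lambda(g)}(s)\big)\quad\text{for all } g,s\in H.
\end{equation}
Let $M=\CM(H,S,\rho)$, where $a(S)=\hat f(S)=S$ and $a$ commutes with $\rho$ on $S$. Put $\rho'=\hat f\rho\hat f^{-1}$.
\begin{enumerate}[(i)]
\item The permutation $\hat f$ is an isomorphism from $M$ to $\CM(H,S,\rho')$.
\item The number $\nu(\rho')$ counts the $s\in S$ with $\hat f(s)\hat f(\rho(s))=1$. An element $s$ with $\rho(s)=s^{-1}$ and $a^{\lambda(s)}(s)\ne s$ is not counted.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g'=\hat f(g)$ and $s'=\hat f(a^{\lambda(g)}(s))$. By \eqref{cocycle}, $\hat f$ sends $(g,gs,g\rho(s))$ to $(g',g's',g'\rho'(s'))$. This proves (i). The first statement of (ii) is clear. For the second, \eqref{cocycle} gives $\hat f(s)^{-1}=\hat f(a^{\lambda(s)}(s^{-1}))\ne\hat f(s^{-1})$.
\end{proof}

Suppose that $\langle a\rangle$ is semiregular on $S$, and let $\Lambda$ be an ordered list of representatives of its orbits. Concatenating $\Lambda,a(\Lambda),a^2(\Lambda),\ldots$ gives a cyclic permutation $\rho_\Lambda$ of $S$ which commutes with $a$.

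\begin{prop}\label{P-invert}
If the group \eqref{Zgroup} is a connected CIM-group, then it is $E(m,n)$.
\end{prop}

\begin{proof}
As $\gcd(m,w-1)=1$, it suffices to show that $w^2\equiv1\pmod m$. Suppose not; then $n\ge3$. Take $f(x)=-x$ and $a(g)=t^2gt^{-2}$. For $g=h^vt^x$ and $s=h^{v'}t^y$, both sides of \eqref{cocycle} equal $h^{v+w^xv'}t^{-x-y}$.

Put $S_j=\{h^vt^j:\gcd(v,m)=1\}$ and $S=S_{-1}\cup S_0\cup S_1$. The union is disjoint, $S_j^{-1}=\hat f(S_j)=S_{-j}$, and $S$ generates $H$. The non-trivial group $\langle a\rangle$ is semiregular on each $S_j$. Let $s_1,\ldots,s_l$ represent its orbits on $S_1$. Let $\Lambda$ be the list $s_1,s_1^{-1},\ldots,s_l,s_l^{-1}$ followed by representatives of the orbits on $S_0$, and put $\rho=\rho_\Lambda$.

We compare $\nu(\rho)$ with the count in Lemma~\ref{twist}(ii). An element of $S_0$ can contribute to either number only if its successor is in $S_0$. Since $\hat f$ is the identity on $S_0$, this set contributes equally to both. Every element of $S_1$ contributes to $\nu(\rho)$, and none contributes to $\nu(\rho')$. Finally, $S_{-1}$ contributes less than $|S_1|$ to $\nu(\rho')$, because $\rho(s_l^{-1})\in S_0$. Thus $\nu(\rho')<\nu(\rho)$, although the two connected maps are isomorphic.
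\end{proof}

\begin{prop}\label{P-square}
Let $H=E(m,n)$, where $(m,n)\ne(1,8)$. If $n$ is divisible by $8$ or by the square of an odd prime, then $H$ is not a connected CIM-group.
\end{prop}

\begin{proof}
Write $n=pk$, where $p$ is a prime dividing $k$, and $4\mid k$ if $p=2$. The element $z=t^k$ is central of order $p$, and $a(g)=gz^{\lambda(g)}$ is an automorphism of order $p$. Take $f=f_{1,1+k,1,1}$. Since $n\mid k^2$,
$$
f(x)=x+\binom x2k,\qquad \hat f(g)=gz^{\binom{\lambda(g)}2}.
$$
The residue of $\binom x2$ modulo $p$ depends only on $x$ modulo $k$. Together with $\binom{x+y}2=\binom x2+\binom y2+xy$, this gives \eqref{cocycle}.

Assume first that $(m,n)\ne(1,9)$. Put $s_1=t$. Put $s_2=ht$ if $m>1$; if $m=1$, put $s_2=t^2$ for odd $p$ and $s_2=t^3$ for $p=2$. In the last two cases $k\ge5$ and $k\ge8$, respectively. So in all cases the four cosets $s_i^{\pm1}\langle z\rangle$ are distinct. They are regular $\langle a\rangle$-orbits because $p\nmid\lambda(s_i)$, and their union $S$ generates $H$. Let $\rho=\rho_\Lambda$ for $\Lambda=(s_1,s_1^{-1},s_2,s_2^{-1})$. Then $\nu(\rho)>0$. An element $s$ counted by $\nu(\rho')$ must satisfy $\rho(s)\in s^{-1}\langle z\rangle$, and hence $\rho(s)=s^{-1}$ by the choice of $\Lambda$. Lemma~\ref{twist}(ii) now gives $\nu(\rho')=0$.

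For $H=\Z_9$ take $\Lambda=(1,8)$. Then $\rho=(1,8,4,5,7,2)$ and $\rho'=(1,2,4,8,7,5)$, so $\nu(\rho)=3$ and $\nu(\rho')=0$.
\end{proof}

For example, the rotations
$$
(1,23,3,21,13,11,15,9)\quad\text{and}\quad(1,11,15,21,13,23,3,9)
$$
define maps over $\Z_{24}$ that are isomorphic under $x\mapsto x+12\binom x2$, but under no multiplier.

\section{Regular subgroups of skew product groups}

\subsection{Reduction to nilpotent groups}
Let $H_1$ and $H_2$ be regular permutation groups on the same set, both isomorphic to $E(m,n)$. We call them \emph{aligned} if $H_i=A\rtimes T_i$ for $i=1,2$, where $A$ is a common subgroup of order $m$, the $T_i$ are cyclic of order $n$, and $Y=\langle T_1,T_2\rangle$ is nilpotent. Then every prime divisor of $|Y|$ divides $n$, and $\langle H_1,H_2\rangle=A\rtimes Y$.

\begin{lem}\label{sign}
If $H_1$ and $H_2$ are aligned and $n$ is even, then $X=\langle H_1,H_2\rangle$ has a homomorphism $\eps$ onto $\{\pm1\}$ which is trivial on point stabilisers and restricts to the sign on each $H_i$.
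\end{lem}

\begin{proof}
The group $X$ has a normal $2$-complement $O$. A point stabiliser $D$ has even index, so $DO\ne X$, and $DO$ lies in a subgroup of index $2$. This subgroup does not contain $H_i$, because $X=H_iD$.
\end{proof}

\begin{prop}\label{P-align}
Let $G$ be a permutation group with a cyclic point stabiliser $C=G_\omega$, and let $H_1,H_2$ be regular subgroups isomorphic to $E(m,n)$. Then $H_1$ is aligned with some $G$-conjugate of $H_2$.
\end{prop}

\begin{proof}
We use induction on $|G|$. If $G$ is a $2$-group, then $m=1$ and there is nothing to prove. Suppose that $G/N\cong\Sym(4)$ for some $N$. Since $G=H_iC$, the image of $H_i$ has order at least $6$. It has cyclic Sylow subgroups, so it is one of the four conjugate copies of $\Sym(3)$. After conjugation $H_1N=H_2N$, and induction applies to this proper subgroup.

By Lemma~\ref{tower} we may now assume that $G$ has a normal Sylow $p$-subgroup $P\ne1$ with $p$ odd. Put $P_0=P\cap C$ and $P_i=P\cap H_i$. Then $P=P_iP_0$ for $i=1,2$. As $C$ contains no non-trivial normal subgroup of $G$, we have $P_0\ne P$. In particular, $p\mid mn$.

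Write $H_i=P_i\rtimes K_i$. By Lemma~\ref{known}(i) and (ii), we can choose $K_1$ so that $L=K_1C_{p'}$ is a Hall $p'$-subgroup of $G$. Conjugating $H_2$, we arrange that $K_2\le L$. The orbit $\Delta=L(\omega)$ has size $|K_1|$, so both $K_i$ are regular on it. By induction, after a further conjugation by an element of $L$, the groups induced on $\Delta$ by $K_1$ and $K_2$ are aligned.

Put $X=\langle K_1,K_2\rangle$ and $D=X\cap C$, so that $X=DK_i$ for $i=1,2$. Let $\eps:X\to\{\pm1\}$ be trivial if $p\mid n$. If $p\mid m$, let it be given by Lemma~\ref{sign} for the action on $\Delta$. In both cases $\eps(D)=1$, and each $k\in K_i$ acts on $P_i$ by $g\mapsto g^{\eps(k)}$.
\medskip

\noindent{\bf Claim (a):} \ $D$ centralises $P$.
\smallskip

Suppose not. Let $X$ act on the vector space $W=P/\Phi(P)$ by conjugation multiplied by $\eps$, and let $W_i$ be the image of $P_i$ for $i=0,1,2$. Then $\dim W\le2$, $\dim W/W_0=1$, and $W=W_1+W_0=W_2+W_0$. The group $K_i$ fixes $W_i$ pointwise, and $D$ fixes $W_0$ pointwise. By coprimeness $D$ acts non-trivially on $W$, so its space of fixed vectors is exactly $W_0$.

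Suppose that $W$ is irreducible of dimension $2$, and let $w$ span $W_1$. The vectors $xw$ with $x\in X$ span $W$. Since $X=DK_1$, the operator $\sigma=\sum_{g\in D}g$ sends all of them to
$$
\sigma w=|K_1|^{-1}\sum_{x\in X}xw .
$$
This vector is fixed by $X$, and so is zero. Thus $\sigma=0$, whereas $\sigma$ acts on $W_0\ne0$ as the non-zero scalar $|D|$.

By Maschke's theorem, $W$ is therefore a sum of one-dimensional modules. So $X$ acts as an abelian group, and it preserves the fixed space $W_0$ of $D$. Both $K_i$ act trivially on $W/W_0$, and hence so does $X$. Then the $p'$-group $D$ is trivial on $W_0$ and on $W/W_0$, and so on $W$. This contradiction proves (a).
\medskip

\noindent{\bf Claim (b):} \ $X$ is faithful on $\Delta$.
\smallskip

The kernel $C_0$ of $L$ on $\Delta$ is cyclic, so its subgroup $X\cap C_0$ is normal in $L$. This subgroup lies in $D$, and thus centralises $P$ by (a). It is therefore normal in $G=PL$, and so trivial.
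\medskip

By (b) we can write $K_i=B\rtimes U_i$, where $|B|=m_{p'}$, the $U_i$ are cyclic of order $n_{p'}$, and $\langle U_1,U_2\rangle$ is nilpotent. By (a) and $X=DK_i$, every $x\in X$ acts on both $P_1$ and $P_2$ by $g\mapsto g^{\eps(x)}$. If $p\mid n$, then $X$ centralises $\langle P_1,P_2\rangle$, and we take $A=B$ and $T_i=P_i\times U_i$. If $p\mid m$, we take $A=P_1\times B$ and $T_i=U_i$, which is justified by the last claim.
\medskip

\noindent{\bf Claim (c):} \ If $p\mid m$, then $P_1=P_2$.
\smallskip

As $|P_1|=|P_2|$, it is enough to place both in one cyclic group. By Lemma~\ref{known}(iii), $P$ is metacyclic. If it is non-abelian, then $P_i=[P_i,X]\le[P,X]$, which is cyclic by Lemma~\ref{known}(v).

If $P$ is abelian, then both $P_i$ lie in
$$
Q=\{g\in P: xgx^{-1}=g^{\eps(x)}\text{ for all }x\in X\}.
$$
This is the fixed subgroup of a coprime action on $P$, so it is a direct factor of $P$. Suppose that $Q$ is not cyclic. Then $Q=P$, because $P$ has two generators. Hence $P_0$ is normalised by $P$, $K_1$ and $C$, which generate $G$. It follows that $P_0=1$ and $Q=P_1$ is cyclic, a contradiction.
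\end{proof}

\subsection{Nilpotent groups generated by two full cycles}
We now pass to affine coordinates. For odd prime powers their existence follows from \cite{KN}. We give a $p$-adic argument which also covers $p=2$.

\begin{lem}\label{two}
Let $t_1,t_2$ be full cycles on $2^e$ points which generate a non-cyclic $2$-group $Y$ with cyclic point stabiliser $\langle c\rangle$. Then $e\ge3$, there is an epimorphism $\psi:Y\to\Z_4$ with $\psi(c)=0$, and $Y$ is metacyclic.
\end{lem}

\begin{proof}
A $2$-subgroup of $\Sym(4)$ has at most one cyclic subgroup of order $4$. Hence $e\ge3$. For the same reason, $Y$ induces a regular cyclic group on the cosets of a subgroup of index $4$ containing $c$. This gives $\psi$.

Write $t=t_1$. Then $Y=\langle t\rangle\langle c\rangle$ and $\ker\psi=\langle t^4\rangle\langle c\rangle$. Since $c\notin\Phi(Y)$, the commutator $z=[t,c]$ has the form $t^{4i}c^{2j}$. By Lemma~\ref{known}(iv), we may work in the quotient $\bar Y=Y/\Phi(Y')[Y',Y]$, and assume that $z\ne1$ there. Then $\bar Y'=\langle z\rangle$ has order $2$, squares are central, and $g\mapsto g^4$ is a homomorphism. In particular, $z=(t^{2i}c^j)^2$.

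Choose $g=t^xc^y\in\bar Y$ of largest order such that $z\in\langle g^2\rangle$. If $x$ and $y$ were both even, then $g^2=(t^{x/2}c^{y/2})^4$ would contradict this choice. So one of them is odd. Thus $\langle g\rangle$ is a normal subgroup of $\bar Y$ with cyclic quotient.
\end{proof}

\begin{prop}\label{P-affine}
Let $t_1,t_2$ be full cycles on $n$ points which generate a nilpotent group $Y$ with cyclic stabiliser $Y_\omega=\langle c\rangle$. Then the permutation $f$ of $\Z_n$ defined by $t_1^x(\omega)=t_2^{f(x)}(\omega)$ is a skew multiplier.
\end{prop}

\begin{proof}
The condition $t_2^{-y}t_1^x\in Y_\omega$ can be tested separately in each Sylow subgroup of $Y$. Admissible tuples for the prime power factors of $n$ combine by the Chinese remainder theorem. So we may assume that $n=p^e$ and that $Y$ is a $p$-group. If $Y$ is cyclic, then $f$ is a multiplier. Assume that it is not.

By Lemma~\ref{known}(iii) and Lemma~\ref{two}, $Y=\langle\xi\rangle\langle\eta\rangle$ with $\eta\xi\eta^{-1}=\xi^k$. As $\xi\ne1$ and its order divides $p^e$, we have $k\equiv1\pmod p$, and we can take $1<k\le p^e+1$. Let $R$ be the ring of $p$-adic integers, and let $\Gamma$ be the pro-$p$ group of maps
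$$
\zeta\mapsto k^i\zeta+j\qquad(i,j\in R)
$$
of the field $\Q_p$. Since $k$ is not a root of unity, $k^i$ determines $i$. Sending the displayed map to $\xi^j\eta^i$ defines a continuous epimorphism $\Gamma\to Y$.

Choose preimages $\tau_1,\tau_2,\gamma$ of $t_1,t_2,c$, with $\gamma$ not a translation. Both $\Gamma$ and $Y$ need exactly two generators, so the kernel lies in $\Phi(\Gamma)$. Hence $\tau_i$ and $\gamma$ generate $\Gamma$ topologically for each $i$. We claim that
\begin{equation}\label{product}
\Gamma=\{\tau_i^x\gamma^y:x,y\in R\}\qquad(i=1,2).
\end{equation}

The commutator subgroup $\Gamma'$ consists of the translations by $(k-1)R$. If $p$ is odd, or $p=2$ and $k\equiv1\pmod4$, then $\Gamma$ is powerful and Lemma~\ref{known}(vi) gives \eqref{product}. In this case put $d=1$.

Now let $p=2$ and $k\equiv3\pmod4$. The maps whose linear coefficient is an even power of $k$ form a powerful subgroup $\Gamma_0$ of index $2$. Here $\Gamma'$ consists of the translations by $2R$, so $\Gamma'\le\Phi(\Gamma_0)$. Lift the homomorphism $\psi$ of Lemma~\ref{two} to $\Gamma$. It vanishes on $\Gamma'$, so it takes even values on translations, and hence on $\Gamma_0$. Thus $\Gamma_0=\psi^{-1}(2\Z_4)$, which gives $\gamma\in\Gamma_0$ and $\tau_i\notin\Gamma_0$. Since $\Gamma/\Phi(\Gamma_0)$ is abelian, $\tau_i^2$ and $\gamma$ generate $\Gamma_0$. Applying Lemma~\ref{known}(vi) to $\Gamma_0$ proves \eqref{product}. In this case let $2d$ be the $2$-part of $k+1$. Then $2d\mid2^e$ and $e\ge3$, so (A0) holds.

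The map $\gamma$ has a fixed point in $\Q_p$. Neither $\tau_i$ fixes it, since $\Gamma$ contains non-trivial translations. After an affine change of coordinate, which preserves linear coefficients, we have
$$
\gamma(0)=0,\qquad \tau_1(\zeta)=q\zeta+u,\qquad \tau_2(\zeta)=r\zeta+1 .
$$
Extend $b_q$ and $b_r$ to $R$ by continuity. By \eqref{product}, the orbit of $0$ under $\Gamma$ is $u\,b_q(R)=b_r(R)$. Both $b_q(R)$ and $b_r(R)$ lie in $R$ and contain $1$, so $u$ is a unit of $R$ and $u\in b_r(R)$.

The coefficients $q$ and $r$ are $p$-adic powers of $k$. When $d=1$, this gives the congruences in (A1) and (A2). When $d>1$, they are odd powers of $k$, so $q\equiv r\equiv k\equiv2d-1\pmod{4d}$. All values of $b_r$ are then $0$ or $1$ modulo $2d$, and therefore $u\equiv1\pmod{2d}$.

Finally, let $x\ge0$ be an integer, and use \eqref{product} to write $\tau_1^x=\tau_2^y\gamma^j$ with $y,j\in R$. Evaluating at $0$ gives $u\,b_q(x)=b_r(y)$. Projecting to $Y$ gives $y\equiv f(x)\pmod{p^e}$. Replace $q,r,u$ and $y$ by positive integers sufficiently close to them in $R$. The resulting tuple is admissible and satisfies \eqref{skewmult}.
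\end{proof}

\section{Isomorphisms of Cayley maps}

\subsection{Connected maps}
We first put the two propositions of Section~4 together.

\begin{proof}[Proof of Theorem~\ref{T-iso}]
Sufficiency is trivial. Let $\varphi:M\to M'$ be an isomorphism of connected Cayley maps over $H$. The group $G=\Aut(M)$ has cyclic point stabilisers, and it contains the regular subgroups $H_1=H$ and $H_2=\varphi^{-1}H\varphi$. Composing $\varphi$ with an element of $G$ conjugates $H_2$. So by Proposition~\ref{P-align}, and the conjugacy of the complements of $\langle h\rangle$ in $H$, we may assume that
$$
H_2=\langle h\rangle\rtimes\langle t_2\rangle,\qquad Y=\langle t,t_2\rangle\ \text{is nilpotent}.
$$
Following $\varphi$ by a translation does not change $H_2$, so we may also assume that $\varphi(1)=1$.

Let $D$ be the stabiliser of $1$ in $X=\langle h\rangle\rtimes Y$. If $m>1$, the action of $X$ on $\langle h\rangle$ agrees on $H_1$ and $H_2$, and hence everywhere, with the homomorphism $\eps$ of Lemma~\ref{sign}. So in all cases
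$$
D\le C_X(h)=\langle h\rangle\times C_Y(h).
$$
As $|D|=|Y|/n$ is prime to $m$, it follows that $D\le Y$. The orbit $Y(1)$ thus has $n$ points, and $t$ and $t_2$ induce full cycles on it. By Proposition~\ref{P-affine}, there is a skew multiplier $f$ with $t^x(1)=t_2^{f(x)}(1)$ for all $x$.

Let $\alpha$ be the automorphism of $H$ with $\alpha(h)=\varphi h\varphi^{-1}$ and $\alpha(t)=\varphi t_2\varphi^{-1}$. Then
$$
\varphi(h^vt^x)=\big(\varphi h^vt_2^{f(x)}\varphi^{-1}\big)(1)=\alpha(h^vt^{f(x)}),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-conn}]
Necessity is given by Propositions~\ref{P-invert} and \ref{P-square}. Suppose that $H=E(m,n)$, with $n$ divisible neither by $8$ nor by the square of an odd prime. Then every skew multiplier $f$ is a multiplier, so $\hat f\in\Aut(H)$, and Theorem~\ref{T-iso} applies.

It remains to treat the single group $\Z_8$, for which we claim no novelty. Suppose that the connected maps $M=\CM(\Z_8,S,\rho)$ and $M'$ are isomorphic but not Cayley isomorphic. Then the group $Y$ in the preceding proof is a non-cyclic $2$-group. It has a subgroup containing $\langle t\rangle$ with index $2$, so it contains a multiplier $x\mapsto wx$ with $w\ne1$. By Lemma~\ref{two}, $\psi(t^w)=\psi(t)$ generates $\Z_4$, and thus $w=5$.

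This multiplier fixes no element of $S$, so $S$ consists of odd residues. From $S=-S=5S$ we get $S=\{1,3,5,7\}$, and $\rho^2$ is multiplication by $5$. Therefore $\rho$ is $(1,3,5,7)$ or its inverse. By symmetry the same holds for $M'$. But $x\mapsto-x$ interchanges these two rotations, a contradiction.
\end{proof}

\subsection{CIM-groups}
Every component of $\CM(H,S,\rho)$ is a copy of the connected map $\CM(\langle S\rangle,S,\rho)$. Thus two Cayley maps over $H$ are isomorphic exactly when these connected maps are.

\begin{proof}[Proof of Theorem~\ref{T-main}]
By Theorem~\ref{T-MS}, the groups $\Z_n\times\Z_2^j$ and $\Z_n\times Q_8$ in the statement are CIM-groups. Every other CIM-group has cyclic Sylow subgroups, and the odd part of its order is square-free. Such a group is also a connected CIM-group. Since $E(m,2^en)\cong\Z_n\times E(m,2^e)$ for odd $n$, Theorem~\ref{T-conn} shows that it is in our list.

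Conversely, let $H$ be $\Z_8$, or a group $E(m,n)$ with $8\nmid n$ whose order has square-free odd part. By Hall's theorem, every subgroup of $H$ is conjugate to some $U=\langle h^i,t^j\rangle$ with $i\mid m$ and $j\mid n$. In particular, subgroups of equal order are conjugate. The group $U$ is cyclic or isomorphic to $E(m/i,n/j)$. In either case it is a connected CIM-group by Theorem~\ref{T-conn}.

Every automorphism of $U$ extends to $H$. Indeed, up to an inner automorphism it has the form $h^i\mapsto h^{iw}$, $t^j\mapsto t^{ju}$. We can choose $w$ prime to $m$ and $u$ prime to $n$, and then $h\mapsto h^w$, $t\mapsto t^u$ is an automorphism of $H$.

Now let $\CM(H,S,\rho)$ and $\CM(H,S',\rho')$ be isomorphic. Then $|\langle S\rangle|=|\langle S'\rangle|$. After applying inner automorphisms, both subgroups equal one of the groups $U$ above. The two connected maps over $U$ are isomorphic, so an automorphism of $U$ carries $(S,\rho)$ to $(S',\rho')$. Its extension to $H$ is the required Cayley isomorphism.
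\end{proof}

\end{document}
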